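# The ∀∃ theory of the provability algebra of Peano arithmetic is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Magari algebra of a theory is its Lindenbaum algebra together with the provability operator. For Peano arithmetic, the universal theory of this algebra is decidable by Solovay's theorem, and the full first-order theory is undecidable by a theorem of Shavrukov. Beklemishev and Visser asked whether the ∀\*∃\* fragment is decidable. We show that it is not, even for sentences with one universal and one existential quantifier. The proof iterates the Friedman–Goldfarb–Harrington fixed point to represent increasing functions, and their composition, by provability operators.

## 1. Introduction

A *Magari algebra*, or diagonalizable algebra, is a Boolean algebra with an operation □ satisfying

$$\Box1=1,\qquad \Box(a\wedge b)=\Box a\wedge\Box b,\qquad \Box(\Box a\to a)=\Box a .$$

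These laws imply $\Box a\le\Box\Box a$. The algebra has *infinite height* if $\Box^m0\neq1$ for all $m$.

Let $T$ be a computably enumerable (c.e.) extension of $\mathsf{I}\Sigma_1$ in the language of arithmetic. Its Magari algebra $\mathfrak M_T$ consists of the sentences modulo $T$-provable equivalence, with □ given by the standard provability predicate. If $T$ is $\Sigma_1$-sound, then $\mathfrak M_T$ has infinite height.

**Previous results.**

- Solovay's completeness theorems [14] give a decision procedure for the universal theory of $\mathfrak M_{\mathsf{PA}}$.
- Artemov and Beklemishev [1] proved that the 0-generated subalgebra has a decidable first-order theory, and that free Magari algebras on a finite positive number of generators do not.
- Shavrukov [12] proved that the full theory of $\mathfrak M_{\mathsf{PA}}$ is undecidable. It is not even arithmetical, and the same holds for a wide class of theories [12, 13]. These proofs use several quantifier alternations.
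- For the closely related lattice of $\Sigma_1$ sentences of $\mathsf{PA}$, Lindström and Shavrukov [9] proved that the ∀\*∃\* theory is decidable.

Decidability of the ∀\*∃\* theory of $\mathfrak M_{\mathsf{PA}}$ is one of the problems listed by Beklemishev and Visser [2]. To my knowledge it has remained open. We answer it negatively.

Call a sentence *simple* if it has the form $\forall p\,\exists y\,\theta(p,y)$, where $p,y$ are single variables and $\theta$ is quantifier-free.

**Theorem 1.** Let $T$ be a c.e. extension of $\mathsf I\Sigma_1$.

- **(a)** If $\mathfrak M_T$ has infinite height, the set of simple sentences true in $\mathfrak M_T$ is undecidable.
- **(b)** If $T$ is $\Sigma_1$-sound, no computable set separates the simple sentences true in all Magari algebras from those false in $\mathfrak M_T$.
- **(c)** If $T$ is $\Sigma_1$-sound, every c.e. set is many-one reducible to the set of sentences with prefix ∀∀∃ true in $\mathfrak M_T$.

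**Corollary 2.** The theory of $\mathfrak M_{\mathsf{PA}}$ restricted to a given quantifier prefix is decidable if and only if the prefix has no alternation.

**Method.** The Friedman–Goldfarb–Harrington (FGH) theorem says that for each $\Sigma_1$ sentence $\lambda$ there is a sentence $\varphi$ such that $\Box\varphi\leftrightarrow\lambda\vee\Box\bot$ is provable; see [15]. The sentence $\varphi$ says that a witness for $\lambda$ appears before any proof of $\varphi$. Kurahashi [7] showed that this race can be run while prescribing the modal form of $\varphi$. We use it to prescribe identities between modal operators that hold at all $\Sigma_1$ arguments at once.

Iterating the race gives a clock that advances by one unit under each □. With this clock, each suitable increasing function $f$ yields an operator $\Box_f$ of the form $\Box(p\to\cdot)$, and composing operators corresponds to composing functions. We store a computation in a single $f$ and check it with one universally quantified variable.

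Several ingredients have precedents. Lemma 3 is a formalized version of a partial-conservativity construction in the style of Guaspari [4] and Lindström [8]. Growth rates were used to study Magari algebras by Shavrukov [11] and Kolmakov [6], and to obtain identities between provability predicates by Henk and Pakhomov [5]. Lemma 7 is related to Critch's bounded Löb theorem [3]. The layout in Section 4 is in the spirit of Robinson's tilings of the hyperbolic plane [10].

## 2. Conventions

Fix a primitive recursive axiomatization of $T$. Let $\mathrm{Prf}(y,\varphi)$ be the standard proof predicate, so that $\Box\varphi$ is $\exists y\,\mathrm{Prf}(y,\varphi)$. Free variables of a formula inside a proof or provability predicate are replaced by the numerals of their values.

We use primitive recursive functions freely, and "$\Sigma_1$" is meant up to equivalence in $\mathsf I\Sigma_1$. The letter $\sigma$ always denotes a $\Sigma_1$ formula, possibly with free variables. Recall that $\mathsf I\Sigma_1$ proves $\sigma\to\Box\sigma$, $\Sigma_1$-collection and $\Pi_1$-induction.

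Let $\mathrm{Tr}(e)$ be a $\Sigma_1$ truth predicate for $\Sigma_1$ sentences, written as one existential quantifier followed by a primitive recursive formula. Every $\sigma(\vec v)$ is equivalent in $\mathsf I\Sigma_1$ to $\mathrm{Tr}(e(\vec v))$ for a primitive recursive function $e$. So a schema about all $\sigma$ need only be proved for $\mathrm{Tr}(e)$.

We use *reflexive induction*: if $\mathsf I\Sigma_1$ proves $\Theta(1)$ and $\forall n\ge1\,(\Box\Theta(n)\to\Theta(n+1))$, then it proves $\forall n\ge1\,\Theta(n)$. Indeed, the hypotheses give $\Box\Theta(1)$ and $\Box\Theta(n)\to\Box\Theta(n+1)$. Now $\Sigma_1$-induction gives $\Box\Theta(n)$ for all $n\ge1$, and the conclusion follows.

By the diagonal lemma there is a $\Sigma_1$ predicate $\Box^n\varphi$, in the variables $n\ge1$ and $\varphi$, such that $\Box^1\varphi\leftrightarrow\Box\varphi$ and $\Box^{n+1}\varphi\leftrightarrow\Box\Box^n\varphi$. The following are provable in $\mathsf I\Sigma_1$:

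- $\Box^n\varphi\to\Box^m\varphi$ for $n\le m$;
- each $\Box^n$ is closed under modus ponens;
- $\Box^n\Box^m\varphi\leftrightarrow\Box^{n+m}\varphi$.

The first follows from $\Sigma_1$-completeness and $\Sigma_1$-induction. The others follow by reflexive induction.

## 3. Functions as provability operators

### 3.1 An FGH theorem for operators

**Lemma 3.** Let $\triangle$ be a $\Sigma_1$ predicate of sentences. Suppose $\mathsf I\Sigma_1$ proves that $\triangle$ contains □ and is closed under modus ponens. Then there is a sentence $p$ such that, for all $\sigma$,

$$\mathsf I\Sigma_1\vdash\ \Box(p\to\sigma)\leftrightarrow\triangle\sigma .$$

The FGH theorem is the case where $\triangle\varphi$ is $\lambda\vee\Box\varphi$ and $\sigma$ is $\bot$.

*Proof.* Write $\triangle\varphi$ as $\exists y\,\mathrm{Prf}_\triangle(y,\varphi)$ with $\mathrm{Prf}_\triangle$ primitive recursive. By the diagonal lemma, choose $p$ equivalent to $\forall x\,(R(x)\to R_\triangle(x))$, where

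$$R(x):\quad \forall y,e\le x\,\big(\mathrm{Prf}(y,\,p\to\mathrm{Tr}(e))\to\mathrm{Tr}(e)\big),$$

$$R_\triangle(x):\quad \forall y,e\le x\,\big(\mathrm{Prf}_\triangle(y,\mathrm{Tr}(e))\to\mathrm{Tr}(e)\big).$$

Reason in $\mathsf I\Sigma_1$. For every $x$ we have $\Box(p\to R(x))$. Indeed, each of the finitely many implications in $R(x)$ has either a refutable antecedent or a consequent provable from $p$, and $\Sigma_1$-induction combines these proofs. In the same way, $\triangle R_\triangle(x)$ holds for every $x$.

Suppose $\mathrm{Prf}_\triangle(y,\mathrm{Tr}(e))$, and put $x=\max(y,e)$. From $\Box(p\to R(x))$ we get $\Box(p\to R_\triangle(x))$, and hence $\Box(p\to\mathrm{Tr}(e))$.

Conversely, suppose $\mathrm{Prf}(y,p\to\mathrm{Tr}(e))$, and again put $x=\max(y,e)$. The following argument is available in $T$. If $\neg\mathrm{Tr}(e)$, then $R(x')$ fails for all $x'\ge x$. If also $R_\triangle(x)$, then $R_\triangle(x')$ holds for all $x'\le x$. Together these give $p$, hence $\mathrm{Tr}(e)$.

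Thus $\Box(R_\triangle(x)\to\mathrm{Tr}(e))$. Since $\triangle R_\triangle(x)$ holds, so does $\triangle\mathrm{Tr}(e)$. ∎

### 3.2 A clock

Throughout Section 3, $k$ and $j$ range over integers $\ge3$. Starting at 3 simplifies a formula in Section 7.

**Lemma 4.** There are a primitive recursive function $c$ and a formula $\tau(k)$ such that $\mathsf I\Sigma_1$ proves the following, for every $\sigma$:

- **(i)** $c(0)=3$, $c$ is nondecreasing, and $\tau(k)\leftrightarrow\exists x\,(c(x)\ge k)$;
- **(ii)** $\Box(\sigma\vee\tau(k+1))\leftrightarrow(\Box\sigma\vee\tau(k))$;
- **(iii)** if $\tau(k)$ holds for all $k$, then $\Box\sigma\to\sigma$.

Moreover, if $T$ is not $\Sigma_1$-sound, then $\tau(4)$ is false in $\mathbb N$.

*Proof.* Fix $e_0$ with $T\vdash\mathrm{Tr}(e_0)$. If $T$ is not $\Sigma_1$-sound, choose it so that $\mathrm{Tr}(e_0)$ is false.

We define $c$ by recursion from the Gödel number of $\tau$. The diagonal lemma then supplies $\tau$ satisfying (i). Call $y$ a *$k$-request for $e$* if $c(y)<k$ and $y$ is a $T$-proof of one of the sentences

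$$\mathrm{Tr}(e),\qquad \mathrm{Tr}(e)\vee\tau(k+1).$$

Put $c(0)=3$. Given $c(x)=k$, put $c(x+1)=k+1$ if $x$ bounds witnesses for $\mathrm{Tr}(e_0)$ and for every $\mathrm{Tr}(e)$ such that some $y\le x$ is a $k$-request for $e$. Otherwise put $c(x+1)=k$.

Claim (i) and the last assertion of the lemma are immediate. Reason in $\mathsf I\Sigma_1$. If $c(z)\ge k$, then all $k$-requests are smaller than $z$. So $\Sigma_1$-collection gives

$$\tau(k+1)\ \leftrightarrow\ \tau(k)\wedge\mathrm{Tr}(e_0)\wedge\forall e\,\big(e\text{ has a }k\text{-request}\to\mathrm{Tr}(e)\big).\tag{1}$$

For the right-to-left direction of (ii), it suffices to derive $\Box\tau(k+1)$ from $\tau(k)$. Let $F(u)$ say that $\mathrm{Tr}(e)$ holds whenever some $y<u$ is a $k$-request for $e$. We have $\Box(F(u)\vee\tau(k+1))$ for all $u$, by $\Sigma_1$-induction. For the induction step, $T$ correctly decides whether $u$ is a $k$-request, and for which $e$. If it is one, then $T$ proves $\mathrm{Tr}(e)\vee\tau(k+1)$.

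Now take $z$ with $c(z)\ge k$. Then $T$ proves $c(z)\ge k$ and $\mathrm{Tr}(e_0)$, so by (1) it proves $F(z)\to\tau(k+1)$. Hence $\Box\tau(k+1)$.

For the other direction, suppose that $\neg\tau(k)$ and that $y$ proves $\mathrm{Tr}(e)\vee\tau(k+1)$. Then $c(y)<k$, so $y$ is a $k$-request for $e$, and $T$ proves this fact. By (1), $T$ proves $\tau(k+1)\to\mathrm{Tr}(e)$. Hence $\Box\mathrm{Tr}(e)$.

For (iii), a proof $y$ of $\mathrm{Tr}(e)$ is a $k$-request for $e$ when $k=c(y)+1$. Apply (1). ∎

Write $\mathrm{at}(k)$ for $\tau(k)\wedge\neg\tau(k+1)$, and $\mathrm{at}(\infty)$ for $\forall k\,\tau(k)$. By $\Sigma_1$-induction, either $\mathrm{at}(\infty)$ holds or $\mathrm{at}(k)$ holds for exactly one $k$. We think of $k$ as the current time.

The next lemma says that, when proving a $\Sigma_1$ formula under $\Box^n$, we may assume that exactly $n$ units of time have passed.

**Lemma 5.** $\mathsf I\Sigma_1$ proves, for $n\ge1$,

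$$\mathrm{at}(k)\wedge\Box^n\big(\mathrm{at}(k+n)\to\sigma\big)\ \to\ \Box^n\sigma .$$

*Proof.* First we prove

$$\Box^n(\sigma\vee\tau(k+n))\leftrightarrow(\Box^n\sigma\vee\tau(k))\tag{2}$$

by reflexive induction on $n$, with $\sigma=\mathrm{Tr}(e)$ and with $e,k$ universally quantified. The case $n=1$ is Lemma 4(ii). If the statement for $n$ is provable, then

$$\Box^{n+1}(\sigma\vee\tau(k+1+n))\ \leftrightarrow\ \Box\big(\Box^n\sigma\vee\tau(k+1)\big)\ \leftrightarrow\ (\Box^{n+1}\sigma\vee\tau(k)).$$

The last step is Lemma 4(ii) for the $\Sigma_1$ formula $\Box^n\sigma$.

Now assume the hypothesis of the lemma. From $\tau(k)$ and (2) for $\bot$ we get $\Box^n\tau(k+n)$. Therefore $\Box^n(\sigma\vee\tau(k+1+n))$. Since $\neg\tau(k+1)$, (2) gives $\Box^n\sigma$. ∎

### 3.3 The operators

Call a primitive recursive function $f$ *admissible* if $\mathsf I\Sigma_1$ proves $k<f(k)<f(k+1)$ for all $k\ge3$. Then $f(k)-k$ is positive and nondecreasing. Admissible functions are closed under composition and pointwise minimum, and include $s(k)=k+1$. Define

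$$\Box_f\varphi\ :\equiv\ \exists k\,\big(\tau(k)\wedge\Box^{f(k)-k}\varphi\big).$$

Then $\mathsf I\Sigma_1$ proves

$$\mathrm{at}(k)\to\big(\Box_f\sigma\leftrightarrow\Box^{f(k)-k}\sigma\big),\qquad \mathrm{at}(\infty)\to(\Box_f\sigma\leftrightarrow\sigma).\tag{3}$$

The first statement holds because $f(k)-k$ is nondecreasing. For the second, $\sigma$ always implies $\Box_f\sigma$. Under $\mathrm{at}(\infty)$, Lemma 4(iii) gives $\Box\sigma\to\sigma$ and $\Box^{n+1}\sigma\to\Box^n\sigma$. So $\neg\sigma$ implies $\neg\Box^n\sigma$ for all $n$, by $\Pi_1$-induction.

**Proposition 6.** Let $f,g$ be admissible.

- **(a)** $\mathsf I\Sigma_1$ proves $\Box_s\sigma\leftrightarrow\Box\sigma$ and $\Box_{\min(f,g)}\sigma\leftrightarrow(\Box_f\sigma\wedge\Box_g\sigma)$.
- **(b)** $\mathsf I\Sigma_1$ proves $\Box_f\Box_g\sigma\leftrightarrow\Box_{g\circ f}\sigma$.
- **(c)** If $T\vdash\forall k\,(f(k)\le g(k))$, then $T\vdash\Box_f\sigma\to\Box_g\sigma$.
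- **(d)** There is a sentence $p$ such that $\mathsf I\Sigma_1\vdash\Box(p\to\sigma)\leftrightarrow\Box_f\sigma$ for all $\sigma$.

*Proof.* Parts (a) and (c) follow from the definition and (3). The predicate $\Box_f$ contains □. It is closed under modus ponens, as one sees by taking the larger of two witnesses $k$. So (d) follows from Lemma 3.

For (b), reason in $\mathsf I\Sigma_1$. Under $\mathrm{at}(\infty)$, both sides are equivalent to $\sigma$. Under $\mathrm{at}(k)$, put $n=f(k)-k$ and $m=g(f(k))-f(k)$. By (3),

$$\Box^n\big(\mathrm{at}(k+n)\to(\Box_g\sigma\leftrightarrow\Box^m\sigma)\big).$$

Applying Lemma 5 in each direction gives $\Box^n\Box_g\sigma\leftrightarrow\Box^{n+m}\sigma$. Since $n+m=g(f(k))-k$, this is (b), by (3). ∎

### 3.4 Löb's theorem at sparse times

Let $K=\{2^a+1:a\ge1\}$. We show that it suffices to have the hypothesis of Löb's theorem at times in $K$. The proof is another FGH race.

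**Lemma 7.** Let $b,g$ be admissible, with $\mathsf I\Sigma_1\vdash\forall j\,(b(2j+1)\le g(j))$. Let $\sigma$ be a $\Sigma_1$ sentence, and let $\rho(k)$ be $\Box^{b(k)-k}\sigma$. If

$$T\vdash\forall k\in K\,\big(\mathrm{at}(k)\wedge\Box\rho(k)\to\rho(k)\big),$$

then $T\vdash\Box_g\sigma$.

*Proof.* Choose a $\Sigma_1$ formula $\beta$ such that $\mathsf I\Sigma_1$ proves

$$\beta(k)\leftrightarrow\exists x\,\big(c(x)\ge k\wedge\forall y<x\,\neg\mathrm{Prf}(y,\rho(k)\vee\beta(k))\big).$$

We prove four statements in $T$, each universally quantified.

*Step 1: if $y$ proves $\rho(k)\vee\beta(k)$ and $c(y)<k$, then $\Box\rho(k)$.* Both hypotheses are primitive recursive, hence provable when true. Together they refute $\beta(k)$, since every $x$ with $c(x)\ge k$ exceeds $y$. So $\Box\neg\beta(k)$, and therefore $\Box\rho(k)$.

*Step 2: if $k\in K$ and $\mathrm{at}(k)$, then $\rho(k)\vee\beta(k)$.* Let $x$ be least with $c(x)\ge k$. If $\beta(k)$ fails, some $y<x$ proves $\rho(k)\vee\beta(k)$. Step 1 gives $\Box\rho(k)$, and the hypothesis of the lemma gives $\rho(k)$.

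*Step 3: if $k\in K$, $k\ge4$ and $\mathrm{at}(k-1)$, then $\Box\rho(k)$.* Step 2 is a theorem of $T$, so it is available under □. By Lemma 5 with $n=1$, there is a proof $y$ of $\rho(k)\vee\beta(k)$. Since $\neg\tau(k)$, we have $c(y)<k$. Apply Step 1.

*Step 4: if $\mathrm{at}(j)$, then $\Box_g\sigma$.* There is a power of 2 in $[j+1,2j]$, so there is $k\in K$ with $j+2\le k\le2j+1$. Put $n=k-1-j\ge1$. Step 3 under $\Box^n$ and Lemma 5 give $\Box^n\Box\rho(k)$, that is, $\Box^{b(k)-j}\sigma$. Since $b(k)\le g(j)$, we get $\Box_g\sigma$.

Finally, $\mathrm{at}(\infty)$ implies $\Box\Box_g\sigma\to\Box_g\sigma$ by Lemma 4(iii). With Step 4, this shows that $T\vdash\Box\Box_g\sigma\to\Box_g\sigma$. Löb's theorem finishes the proof. ∎

## 4. Computing with successor and doubling

An *automaton* $\mathcal A$ consists of a finite set $Q$, a map $\delta:Q^2\to Q$, a boundary state $\ast\in Q$, and a set $H\subseteq Q$. It determines a triangular array $q_j(a)$, for $0\le a<j$, by

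$$q_j(0)=q_j(j-1)=\ast,\qquad q_{j+1}(a+1)=\delta\big(q_j(a),q_j(a+1)\big)\quad(a+1<j).$$

It *accepts* if some entry lies in $H$. Let $\pi_{\mathcal A}$ be the natural $\Pi_1$ sentence saying that it does not accept.

**Lemma 8.** From a Turing machine $M$, started on a blank tape, one can compute an automaton $\mathcal A$ that accepts if and only if $M$ accepts. If $M$ halts and rejects, then $\mathsf I\Sigma_1\vdash\pi_{\mathcal A}$.

*Proof.* Let $M$ have one two-way tape and keep its configuration unchanged after halting. Let $\Gamma$ be the set of cell contents, with the state recorded in the scanned cell. One step of $M$ is given by a local rule $\gamma:\Gamma^3\to\Gamma$. Let $Q$ be the disjoint union of $\Gamma$, $\Gamma^2$ and $\{\ast\}$.

Let $\delta(\ast,\ast)$ be the initially scanned cell. For $u,v,v',w\in\Gamma$ put

$$\delta(u,v)=(u,v),\qquad \delta\big((u,v),(v',w)\big)=\gamma(u,v,w).$$

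If exactly one argument is $\ast$, read it as a blank or as a pair of blanks, according to the type of the other argument. The remaining values are arbitrary.

By induction, the interior of row $2t+3$ lists cells $-t,\dots,t$ after $t$ steps, and the next row lists adjacent pairs. Let $H\subseteq\Gamma$ consist of the cells carrying the accepting state.

If $M$ rejects, then from some fixed row onward the odd rows show one fixed rejecting configuration padded with blanks. This is provable in $\mathsf I\Sigma_1$ by induction. Together with a check of the earlier rows, it gives $\pi_{\mathcal A}$. ∎

We now describe the array by Horn rules. A *node* is a pair $(j,r)$ with $j\ge0$ and $0\le r<2^j$. Give nodes the following *intended labels*. A node may have several.

| Label | Nodes carrying it |
|---|---|
| Seed | $(0,0)$ |
| Left | $(j,0)$, for $j\ge1$ |
| Right | $(j,2^{j-1})$, for $j\ge1$ |
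| $\mathrm{Cell}_q$ | $(j,2^a)$, where $a<j$ and $q=q_j(a)$ |
| Gap | $(j,r)$, where $r$ is neither 0 nor a power of 2 |
| $\mathrm{Wire}_q$ | $(j,r)$, where the least $a\ge0$ with $2^a>r$ satisfies $a<j$ and $q=q_j(a)$ |

Consider the following rules, for all $q,q'\in Q$. A line with two conclusions abbreviates two rules.

- **(R1)** $\mathrm{Seed}(k)\Rightarrow\mathrm{Left}(2k),\ \mathrm{Right}(2k+1)$.
- **(R2)** $\mathrm{Left}(k)\Rightarrow\mathrm{Left}(2k),\ \mathrm{Cell}_\ast(2k+1)$.
- **(R3)** $\mathrm{Right}(k)\Rightarrow\mathrm{Right}(2k),\ \mathrm{Cell}_\ast(k)$.
- **(R4)** $\mathrm{Cell}_q(k)\Rightarrow\mathrm{Gap}(2k+1)$.
- **(R5)** $\mathrm{Gap}(k)\Rightarrow\mathrm{Gap}(2k),\ \mathrm{Gap}(2k+1)$.
- **(R6)** $\mathrm{Cell}_q(k+1)\Rightarrow\mathrm{Wire}_q(k)$.
- **(R7)** $\mathrm{Wire}_q(k+1)\wedge\mathrm{Gap}(k+1)\Rightarrow\mathrm{Wire}_q(k)$.
- **(R8)** $\mathrm{Cell}_q(k)\wedge\mathrm{Wire}_{q'}(k)\Rightarrow\mathrm{Cell}_{\delta(q,q')}(2k)$.

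List the labels as $L_0,\dots,L_{m-1}$, with $L_0=\mathrm{Seed}$. Call $\mathrm{Cell}_q$ *accepting* if $q\in H$. Every rule has the form

$$\bigwedge_\nu L_{i_\nu}(k+r_\nu)\ \Rightarrow\ L_i(2^\varepsilon k+r'),\qquad \varepsilon,r_\nu,r'\in\{0,1\}.\tag{4}$$

Applied at a node $(j,r)$, this rule has premises at $(j,r+r_\nu)$ and conclusion at $(j+\varepsilon,2^\varepsilon r+r')$. We apply it only when all of these are nodes.

**Lemma 9.**

- **(a)** Every intended label can be derived from Seed at $(0,0)$ by applying the rules at nodes.
- **(b)** There are primitive recursive functions $\chi_i:\mathbb N\to\{0,1\}$ such that $\mathsf I\Sigma_1$ proves the following. The predicates $\chi_i(k)=1$ satisfy all the rules, $\chi_0$ is the characteristic function of $K$, and $\pi_{\mathcal A}$ implies that $\chi_i$ vanishes for every accepting $L_i$.

*Proof.* (a) Use induction on $j$. Left, Right and the two boundary cells come from (R1)–(R3). An interior cell at $(j+1,2^{a+1})$ comes from (R8) at $(j,2^a)$, where the wire carries $q_j(a+1)$. If $(j+1,r)$ is a gap, then either $(j,\lfloor r/2\rfloor)$ is a gap, or it is a cell and $r$ is odd. So (R4) or (R5) applies. Once the cells and gaps of a row are derived, (R6) and (R7) give its wires by downward induction on $r$.

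(b) The elements of $K$ have binary expansions $11,101,1001,\dots$, none of which is a prefix of another. So each number has at most one representation $2^j\kappa+r$ with $\kappa\in K$ and $(j,r)$ a node. Put $\chi_i(2^j\kappa+r)=1$ if $L_i$ is an intended label of $(j,r)$. Let all other values be 0.

The successor rules need one observation. If $k+1$ is a cell or a gap, then its node $(j,r)$ has $r\ge1$, so $k$ corresponds to $(j,r-1)$ with the same $\kappa$. The least power of 2 above $r-1$ is $r$ when $(j,r)$ is a cell. It equals the least power of 2 above $r$ when $(j,r)$ is a gap. This verifies (R6) and (R7).

Rule (R8) is the recursion for $q_j(a)$, and (R1)–(R5) are read off the table. These verifications, and the remaining two assertions, are direct from the definitions in $\mathsf I\Sigma_1$. ∎

## 5. The sentence

Fix an automaton $\mathcal A$, and take $N=2^\ell\ge4m$. Given an element $p$ of a Magari algebra, define operators

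$$Sx=\Box x,\qquad Px=\Box(p\to x).$$

Juxtaposition denotes composition, so $UVx=U(Vx)$. Meets of operators are pointwise. Put

$$G=SP\wedge PS^2,\qquad B_j=S^2G^{\ell+j},$$

and, for $i<m$ and $0\le r<2^{j+1}$,

$$E_i(j,r)=G^jS^r\;G^{\ell-1}S^{2i+1}P\;S^{N(2^{j+1}-r)-4i}.$$

All exponents are nonnegative, and all these operators are terms in $p$ and $x$. In Section 7, $G$ will represent doubling, and $E_i(j,r)$ will exceed $B_j$ by one unit exactly when $2^jk+r$ has label $L_i$.

Let $\Phi_{\mathcal A}$ be $\exists p\,\forall y$ followed by the conjunction of the conditions below, in which $x$ abbreviates $\Box y$.

- **(A1)** $SGx=GS^2x$.
- **(A2)** For each rule (4): $\ \bigwedge_\nu E_{i_\nu}(0,r_\nu)G^\varepsilon x\ \wedge\ B_\varepsilon Sx\ \le\ E_i(\varepsilon,r')x$.
- **(A3)** For each accepting $L_i$: $\ E_i(0,0)x\le B_0x$.
- **(A4)** $E_0(0,0)x\le B_0Sx$.
- **(A5)** If $E_0(0,0)x\le B_0x$, then $G^{\ell+2}x=1$.
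- **(A6)** If $Gx=1$, then $S^4x=1$.

The negation of $\Phi_{\mathcal A}$ is equivalent to a simple sentence computable from $\mathcal A$.

## 6. Acceptance refutes the sentence

**Proposition 10.** If $\mathcal A$ accepts, then $\Phi_{\mathcal A}$ is false in every Magari algebra of infinite height.

*Proof.* Suppose $p$ witnesses $\Phi_{\mathcal A}$ in a Magari algebra. Let $X$ be the range of □. It is closed under meets. All our operators map $X$ into $X$ and preserve meets, so they are monotone.

Equations and inequalities between operators are understood pointwise on $X$. They may be multiplied by an operator on either side, and multiplication distributes over meets. Since $x\le Sx$ on $X$, we have $U\le US$ for every operator $U$.

By (A1),

$$S^aG^j=G^jS^{2^ja}.\tag{5}$$

*Moving the conditions to a node.* Let $(j,r)$ be a node, and put $h=N(2^{j+1}-r-2)\ge0$. For $\varepsilon,r'\in\{0,1\}$, (5) gives

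$$G^jS^r\,E_i(\varepsilon,r')\,S^{2^\varepsilon h}=E_i(j+\varepsilon,2^\varepsilon r+r'),\qquad G^jS^r\,B_\varepsilon\,S^{2^\varepsilon h}=B_{j+\varepsilon}.$$

For the first identity, note that

$$N(2^{\varepsilon+1}-r')+2^\varepsilon h=N(2^{j+\varepsilon+1}-2^\varepsilon r-r').$$

Both sides of the second identity equal $G^{\ell+j+\varepsilon}S^{2^{j+\varepsilon+1}N}$.

Multiply (A2) on the left by $G^jS^r$ and on the right by $S^{2^\varepsilon h}$. Since $G^\varepsilon S^{2^\varepsilon h}=S^hG^\varepsilon$, we obtain

$$\bigwedge_\nu E_{i_\nu}(j,r+r_\nu)G^\varepsilon\ \wedge\ B_{j+\varepsilon}S\ \le\ E_i(j+\varepsilon,2^\varepsilon r+r').\tag{6}$$

In the same way, with $\varepsilon=0$, (A3) gives

$$E_i(j,r)\le B_j\quad\text{for accepting }L_i.\tag{7}$$

*Following a derivation.* Put $Z_j=E_0(0,0)G^j$. We claim that if $L_i$ is derivable at $(j,r)$, then

$$Z_j\wedge B_jS\le E_i(j,r).\tag{8}$$

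This is trivial for Seed at $(0,0)$. Suppose it holds for the premises of a rule (4) applied at $(j,r)$. Multiplying on the right by $G^\varepsilon$ gives, for every $\nu$,

$$Z_{j+\varepsilon}\wedge B_{j+\varepsilon}S^{2^\varepsilon}\le E_{i_\nu}(j,r+r_\nu)G^\varepsilon .$$

Since $B_{j+\varepsilon}S\le B_{j+\varepsilon}S^{2^\varepsilon}$, (6) yields (8) for the conclusion. This proves the claim.

*Bounding the height.* By Lemma 9(a), an accepting label is derivable at some node $(j,r)$. By (7) and (8), $Z_j\wedge B_jS\le B_j$. Multiply on the right by $S^t$ and use $Z_j\le Z_jS^t$ to get

$$Z_j\wedge B_jS^{t+1}\le B_jS^t\qquad(t\ge0).$$

By (A4) and (5), $Z_j\le B_jS^{2^j}$. Downward induction on $t$ therefore gives $Z_j\le B_j$.

Evaluating at $\Box0$, we see that $x=G^j\Box0$ satisfies the premise of (A5). Hence $G^{\ell+2+j}\Box0=1$.

Finally, suppose $S^aG^{n+1}\Box0=1$. By (5), $GS^{2a}G^n\Box0=1$, so (A6) gives $S^{2a+4}G^n\Box0=1$. Repeating this removes every $G$ and leaves $S^{a'}\Box0=1$ for some $a'$. So the algebra does not have infinite height. ∎

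## 7. Provable non-acceptance verifies the sentence

**Proposition 11.** If $T\vdash\pi_{\mathcal A}$, then $\mathfrak M_T\models\Phi_{\mathcal A}$.

*Proof.* Take the functions $\chi_i$ of Lemma 9(b). Define

$$\chi\big(\tfrac N2k+2i+1\big)=\chi_i(k)\qquad(i<m),$$

and let $\chi$ be 0 elsewhere. This is well defined because $2i+1<N/2$. Since $N/2$ is even, $\chi$ vanishes on even numbers. For $k\ge3$ put

$$f(k)=2k-2+\chi(k).$$

This function is admissible. Let $p$ be the sentence given for $f$ by Proposition 6(d).

Assign an admissible function $\widehat U$ to each operator term $U$ by

$$\widehat S=s,\qquad\widehat P=f,\qquad\widehat{UV}=\widehat V\circ\widehat U,\qquad\widehat{U\wedge V}=\min(\widehat U,\widehat V).$$

Factors with exponent 0 are omitted. By Proposition 6 and induction on $U$, we have $U[\sigma]=[\Box_{\widehat U}\sigma]$ for every $\Sigma_1$ sentence $\sigma$, where brackets denote equivalence classes. Every element $\Box y$ is the class of a $\Sigma_1$ sentence. Hence $U\le V$ holds on the range of □ whenever $T$ proves $\widehat U(k)\le\widehat V(k)$ for all $k\ge3$.

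One of $k,k+1$ is even, so

$$\widehat G(k)=\min\big(f(k+1),f(k)+2\big)=2k+\min\big(\chi(k+1),\chi(k)\big)=2k.$$

Also $f(\tfrac N2u+2i+1)=Nu+4i+\chi_i(u)$. Consequently

$$\widehat{B_j}(k)=2^jN(k+2),\qquad \widehat{E_i(j,r)}(k)=2^jN(k+2)+\chi_i(2^jk+r).\tag{9}$$

All these equations are provable in $\mathsf I\Sigma_1$. We check the conditions at $x=[\sigma]$.

**(A1)** Both sides correspond to $k\mapsto2k+2$.

**(A2)** Use (9) and subtract $2^\varepsilon N(k+2)$ from both sides. The required inequality becomes

$$\min\Big(1,\ \min_\nu2^\varepsilon\chi_{i_\nu}(k+r_\nu)\Big)\le\chi_i(2^\varepsilon k+r').$$

This says exactly that rule (4) holds at $k$, which is provable by Lemma 9(b).

**(A3)** Since $T\vdash\pi_{\mathcal A}$, Lemma 9(b) shows that $T$ proves $\chi_i(k)=0$ for all $k$ when $L_i$ is accepting.

**(A4)** This follows from $\chi_0(k)\le1$.

**(A5)** Put $b(k)=N(k+2)$ and $g(k)=4Nk$. Then $b(2j+1)\le g(j)$ for $j\ge3$. By (3) and (9), the premise of (A5) implies

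$$T\vdash\forall k\in K\,\big(\mathrm{at}(k)\wedge\Box^{b(k)-k+1}\sigma\to\Box^{b(k)-k}\sigma\big).$$

Lemma 7 gives $T\vdash\Box_g\sigma$. This says that $G^{\ell+2}x=1$.

**(A6)** Suppose $T\vdash\Box_{\widehat G}\sigma$. If $T$ is $\Sigma_1$-sound, then $\Box^n\sigma$ is true for some $n$. Repeated use of soundness gives $T\vdash\sigma$, and so $T\vdash\Box^4\sigma$.

If $T$ is not $\Sigma_1$-sound, then $\mathbb N\models\mathrm{at}(3)$ by Lemma 4. The sentence $\Box\Box_{\widehat G}\sigma$ is true, so $\Box_{\widehat G\circ s}\sigma$ is true by Proposition 6. Since $\widehat G(s(3))-3=5$, (3) shows that $\Box^5\sigma$ is true. Again $T\vdash\Box^4\sigma$. ∎

## 8. Proofs of the main results

*Proof of Theorem 1.* (a) Given a machine $M$, form $\mathcal A$ by Lemma 8. If $M$ accepts, then $\mathfrak M_T\models\neg\Phi_{\mathcal A}$ by Proposition 10. If $M$ rejects, then $\mathfrak M_T\models\Phi_{\mathcal A}$ by Lemma 8 and Proposition 11. A decision procedure for simple sentences would therefore separate the accepting machines from the rejecting ones. These two sets are computably inseparable.

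(b) Form $\Phi^+_{\mathcal A}$ by adding to the matrix of $\Phi_{\mathcal A}$ the conditions "$\Box0\ne1$" and "if $Sx=1$ then $x=1$". They hold in $\mathfrak M_T$ when $T$ is $\Sigma_1$-sound, and they force infinite height in any Magari algebra. So $\neg\Phi^+_{\mathcal A}$ is true in all Magari algebras if $M$ accepts, and false in $\mathfrak M_T$ if $M$ rejects. Conclude as in (a).

(c) In $\Phi^+_{\mathcal A}$, replace the operation $\Box(\cdot)$ throughout by $\Box(d\to\cdot)$, where $d$ is a new variable. Write inequalities as equations, and replace each equation $u=v$ by $d\wedge u=d\wedge v$. The resulting formula holds of the class of a sentence $d$ exactly when $\mathfrak M_{T+d}\models\Phi^+_{\mathcal A}$. Let $\Psi_{\mathcal A}$ be its existential closure, which has prefix ∃∃∀.

If $\mathcal A$ accepts, then $\Psi_{\mathcal A}$ is false in $\mathfrak M_T$, by the proof of (b). If $\mathcal A$ does not accept, then $\pi_{\mathcal A}$ is a true $\Pi_1$ sentence, so $T+\pi_{\mathcal A}$ is $\Sigma_1$-sound. Proposition 11, applied to this theory, shows that $d=\pi_{\mathcal A}$ witnesses $\Psi_{\mathcal A}$. Thus $M$ accepts if and only if $\mathfrak M_T\models\neg\Psi_{\mathcal A}$. ∎

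*Proof of Corollary 2.* A prefix with an alternation contains ∀∃ or ∃∀. Theorem 1(a) then gives undecidability, after adding dummy variables and negating if necessary.

For the other direction, $[\varphi]=[\psi]$ holds in $\mathfrak M_{\mathsf{PA}}$ exactly when $\mathbb N\models\Box(\varphi\leftrightarrow\psi)$. So a universal sentence translates into the assertion that a modal formula is true under every arithmetical realization. This is decidable by Solovay's second theorem [14]. Existential sentences are handled by negation. ∎

Two questions are not settled here. The ∀\*∃\* theory of $\mathfrak M_{\mathsf{PA}}$ is $\Sigma^0_1$-hard by Theorem 1(c), and it is $\Pi^0_3$ by its definition, but we have not determined its exact complexity. The argument also leaves open the case of theories of finite height.
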